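\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tw}{tw}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{Treewidth, matchings and the topological complexity of configuration spaces of any number of points on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
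\maketitle

\begin{abstract}
The topological complexity $\TC_s$ of the space $\Conf(\Gamma,n)$ of $n$ ordered particles on a graph $\Gamma$ is at most $s$ times its homotopy dimension $h$. Gonz\'alez and Gonz\'alez asked when equality holds, and what the value of $h$ is. We prove that, for every graph and all $n\geq6$ and $s\geq2$, the difference $sh-\TC_s$ is at most $2\tw(\Gamma)+2$, where $\tw$ denotes treewidth. Consequently the difference is $O(\sqrt h)$ for planar graphs, and in every proper minor-closed class. We also show that $\TC_s/(sh)$ tends to $1$, uniformly in $n$ and $s$, on complete graphs and on almost all graphs. Lastly, we construct a discrete gradient field that bounds $h$ in terms of the matching number of $\Gamma$. This gives the exact values of $h$ and of all $\TC_s$, for every $n$, on graphs with at least three vertices in which all edges have multiplicity at least four.
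\end{abstract}

\section{Introduction}

The possible positions of $n$ distinguishable vehicles on a network of tracks $\Gamma$ form the configuration space $\Conf(\Gamma,n)\subseteq\Gamma^n$ of $n$-tuples of distinct points. Its topological complexity $\TC_s$ measures how many continuous rules are needed to steer the vehicles through $s$ prescribed configurations. The basic upper bound is
\begin{equation}\label{upper}
\TC_s(\Conf(\Gamma,n))\leq s\cdot\hdim(\Conf(\Gamma,n)),
\end{equation}
where $\hdim$ is the least dimension of a homotopy equivalent cell complex. Confirming a conjecture of Farber~\cite{Farber}, Knudsen~\cite{KnStable} computed both sides, and showed that they agree, in the stable range where there are at least two vehicles per junction. Much less is known for a network that is not so crowded. Trees are understood~\cite{AGH,LRM}, as are graphs with two vertices and no loops when $s=2$~\cite{LRM}, and two particles on a complete graph~\cite{GG}. In the last of these papers, Gonz\'alez and Gonz\'alez ask for which triples $(s,\Gamma,n)$ the bound~(\ref{upper}) is sharp, and for the value of the homotopy dimension. The determination of the unstable values is also among the problems raised in~\cite{KnSurvey,KnUnordered}.

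The known general lower bounds for $\TC_2$ can be as small as half the right-hand side of~(\ref{upper}). We show that~(\ref{upper}) is in fact sharp up to an additive error that depends on neither $n$ nor $s$: for every graph and every $n\geq6$,
$$
\TC_s(\Conf(\Gamma,n))\geq s\cdot\hdim(\Conf(\Gamma,n))-2\tw(\Gamma)-2
$$
(Theorem~\ref{main}). On a planar graph the error is at most $24\sqrt{\hdim}+16$, so that~(\ref{upper}) is asymptotically an equality on all planar graphs, whatever the number of particles (Corollary~\ref{sparse}). Asymptotic equality holds too on complete graphs and on almost all graphs (Theorem~\ref{dense}). For networks of arbitrary shape with $m\geq3$ junctions and at least four lanes per road, we answer both questions exactly: equality holds in~(\ref{upper}) for all $n$ and $s$, and the homotopy dimension is $\min\{n,\lfloor(n+\nu)/2\rfloor,m\}$, where $\nu$ is the matching number (Theorem~\ref{exact}). We do not settle the question of exact equality for arbitrary graphs. Remark~\ref{open} describes what remains open.

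The first three results are proved without knowing the homotopy dimension, or any cycle realizing it. We show instead that nearly all of the dimension survives when the particles are confined to disjoint subgraphs, none holding more than half of them. A relabeling of the particles then produces two subgroups of the pure braid group with disjoint conjugates. The exact result rests on discrete Morse theory.

Section~\ref{secprelim} collects the facts we use. Confinement of particles is studied in Section~\ref{secbalanced}, and the gradient field is constructed in Section~\ref{secgradient}. The results on topological complexity are stated and proved in Section~\ref{secTC}.

\section{Preliminaries}\label{secprelim}
All graphs are finite. A vertex is \emph{essential} if its valence is at least three. Throughout, $\Gamma$ is a connected graph with $m(\Gamma)\geq1$ essential vertices, so that $\Conf(\Gamma,n)$ is connected. Its fundamental group is denoted by $P(\Gamma,n)$. Subgraphs of $\Gamma$ need not be connected, and \emph{disjoint} subgraphs have no vertex in common. We write $[n]=\{1,\ldots,n\}$.

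\subsection{Abrams' model}\label{abrams}
For a simple graph $\Lambda$ and a finite set $B$ of particles, let $D(\Lambda,B)\subseteq\Lambda^B$ be the union of the cubes $\prod_{i\in B}c_i$, where the $c_i$ are pairwise disjoint closed cells of $\Lambda$. Abrams~\cite{Abrams} proved that every component of $D(\Lambda,B)$ is aspherical. He also proved that, if $\Lambda$ is obtained from a connected graph with at least one edge by cutting every edge into at least $|B|+2$ pieces, then $D(\Lambda,B)$ is a deformation retract of $\Conf(\Lambda,|B|)$. Whenever this model is used, we first subdivide $\Gamma$ so that the latter result applies to $\Gamma$, and to any subgraphs with edges that were chosen beforehand.

Orient the edges of $\Lambda$. Let $A(\Lambda)$ be the group generated by these edges, subject to the relations that disjoint edges commute. Along each edge of $D(\Lambda,B)$ one particle crosses one edge $e$ of $\Lambda$. Recording $e$ or $e^{-1}$, according to the direction, assigns an element of $A(\Lambda)$ to every edge path.

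\begin{theorem}[{Crisp and Wiest~\cite[Theorem~2]{CW}}]\label{CW}
For every simple graph $\Lambda$ and every base vertex, the resulting homomorphism $\pi_1(D(\Lambda,B))\to A(\Lambda)$ is injective.
\end{theorem}

The statement in~\cite{CW} is for the unordered model, of which $D(\Lambda,B)$ is a covering space.

\subsection{\'Swi\k{a}tkowski's model}\label{swiat}
Assume here that $\Gamma$ has no loops and that all of its vertices are essential. Multiple edges are allowed. A \emph{state} $x$ places each particle at a vertex or in an open edge, with at most one particle per vertex, and specifies the order of the particles along each edge. A \emph{move} at $x$ is a pair $\mu=(i,u)$, where $u$ is a vacant vertex and $i$ is the particle nearest to $u$ in some edge incident to $u$. Putting $i$ at $u$ gives a new state $\mu x$.

The space $\Conf(\Gamma,n)$ deformation retracts to a regular cube complex whose $d$-cubes are the pairs $(x,\sigma)$, where $x$ is a state and $\sigma$ is a set of $d$ moves at $x$, no two of which share a particle or a vertex. The facets of $(x,\sigma)$ are
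\begin{equation}\label{facets}
(x,\sigma\setminus\{\mu\})\quad\text{and}\quad(\mu x,\sigma\setminus\{\mu\}),\qquad\mu\in\sigma.
\end{equation}
This is the ordered cover of the complex in~\cite{Sw}; see also~\cite[Section~2.1]{CL}.

\begin{example}\label{theta}{\em
Let $\Theta$ consist of two vertices joined by four edges. We recall why $H_2(\Conf(\Theta,3);\Z/2)\neq0$ (cf.~\cite{CL}). The model is $2$-dimensional. Consider the squares $(x,\sigma)$ in which $x$ has the three particles in three different edges. A facet of the first kind in~(\ref{facets}) lies in two such squares, since two particles are available for the missing move. A facet of the second kind also lies in two, since the particle at a vertex can have come from either empty edge. So the sum of these squares is a nonzero cycle mod~$2$.
}\end{example}

\subsection{Discrete Morse theory}\label{morse}
A matching in the Hasse diagram of a finite poset is \emph{acyclic} if no directed cycle arises when matched edges point upwards and all other edges point downwards. Unmatched elements are \emph{critical}. An acyclic matching on the poset of cells of a finite regular cell complex is a \emph{gradient field}. By Forman's theorem~\cite{Forman}, the complex is then homotopy equivalent to one with a $d$-cell for each critical $d$-cell.

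We use three standard facts (see~\cite[Chapter~11]{Kozlov}).
\begin{enumerate}[(M1)]
\item Given an order-preserving map of posets and an acyclic matching on each fiber, the union of these matchings is acyclic.
\item If a family of sets is closed under adding and removing a fixed element $\mu$, then \emph{toggling} $\mu$ is an acyclic matching with no critical elements.
\item Given acyclic matchings on two posets, the product poset has an acyclic matching whose critical elements are the pairs of critical elements.
\end{enumerate}
In (M3), one matches along the first coordinate, unless that coordinate is critical, in which case one matches along the second.

\subsection{Cohomological dimension}
We write $\cd$ for cohomological dimension over $\Z$, and $\cd_\F$ for cohomological dimension over a field $\F$. The following lemma is known (cf.~\cite{Dran}).

\begin{lemma}\label{fields}
Let $G$ and $H$ be groups with finite classifying spaces. Then $\cd_\F(G\times H)=\cd_\F G+\cd_\F H$ and $\cd_\F G\leq\cd G$ for every field $\F$. The last inequality is an equality for some $\F$.
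\end{lemma}
\begin{proof}
The cohomological dimension of $G$ over a ring $R$ is the top degree in which $H^*(G;RG)$ is nonzero~\cite[Section~VIII.6]{Brown}. So the first assertion follows from the K\"unneth formula. The inequality follows by tensoring a projective resolution with $\F$. If $d=\cd G$, then $H^d(G;\Z G)$ is a nonzero finitely generated module, and so has a simple quotient. Each prime acts on that quotient either as zero or invertibly, so the quotient is a vector space over a prime field $\F$. Hence $H^d(G;\F G)=H^d(G;\Z G)\otimes\F\neq0$.
\end{proof}

The reduced Lusternik--Schnirelmann category of an aspherical complex is the cohomological dimension of its fundamental group. It equals the homotopy dimension whenever it is at least three~\cite{EG}. Together with \'Swi\k{a}tkowski's estimates~\cite{Sw}, this gives
\begin{equation}\label{estimates}
\min\{m(\Gamma),\lfloor n/2\rfloor\}\leq\cd P(\Gamma,n)=\cat(\Conf(\Gamma,n))\leq\hdim(\Conf(\Gamma,n))\leq\min\{m(\Gamma),n\}.
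\end{equation}
For $n\geq6$, either the first term is at least three, or the first and last terms agree. Thus
\begin{equation}\label{cathdim}
\cat(\Conf(\Gamma,n))=\hdim(\Conf(\Gamma,n))\quad\text{for } n\geq6.
\end{equation}

\section{Balanced distributions of particles}\label{secbalanced}
In this section $X=D(\Gamma,[n])$ is Abrams' model for $\Conf(\Gamma,n)$.

\begin{definition}
A \emph{distribution} $\cP$ is a finite family of pairs $(\Gamma_j,B_j)$, called \emph{pieces}, such that the $\Gamma_j$ are pairwise disjoint subgraphs of $\Gamma$, the $B_j$ partition $[n]$, and the subcomplex
$$D(\cP)=\prod_jD(\Gamma_j,B_j)\subseteq X$$
is nonempty. It is \emph{balanced} if $|B_j|\leq n/2$ for all $j$. Its \emph{labels} are the pairs $(i,e)$ such that, for some $j$, the particle $i$ lies in $B_j$ and $e$ is an edge of $\Gamma_j$. Its \emph{dimension} $\dim_\F\cP$ is the maximum of $\cd_\F\pi_1(Z)$ over the components $Z$ of $D(\cP)$.
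\end{definition}

A piece consisting of a single vertex and a single particle contributes neither labels nor dimension. We say that such a particle is \emph{parked}. After subdividing, any number of particles can be parked in an arc disjoint from the other pieces.

\subsection{Subgroups with disjoint conjugates}
The use of two differently labeled copies of a torus goes back to Farber~\cite{Farber}, and Knudsen~\cite{KnStable} recast it in terms of disjoint conjugates. Theorem~\ref{CW} was brought into this subject by Jankiewicz and Schreve~\cite{JS}. We need a version of these ideas that applies to arbitrary distributions.

\begin{proposition}\label{disjoint}
Let $\cP$ and $\cQ$ be distributions, and let $Z$ and $Z'$ be components of $D(\cP)$ and $D(\cQ)$, respectively.
\begin{enumerate}[(i)]
\item The homomorphism $\pi_1(Z)\to P(\Gamma,n)$ is injective. In particular $\dim_\F\cP\leq\cd_\F P(\Gamma,n)$.
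\item If $\cP$ and $\cQ$ have no label in common, then the images $H$ of $\pi_1(Z)$ and $K$ of $\pi_1(Z')$ satisfy $H\cap gKg^{-1}=1$ for all $g\in P(\Gamma,n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
To an edge of $X$ along which particle $i$ crosses $e$, assign $e^{\pm1}\in A(\Gamma)$ if $(i,e)$ is a label of $\cP$, and assign $1$ otherwise. Opposite sides of a square of $X$ involve the same pair $(i,e)$, while adjacent sides involve disjoint edges of $\Gamma$. So the boundary of each square is sent to $1$, and we obtain a homomorphism $\psi\colon P(\Gamma,n)\to A(\Gamma)$.

Let $\Lambda$ be the union of the subgraphs in $\cP$, so that $Z$ is a component of $D(\Lambda,[n])$. Every edge of $Z$ involves a label of $\cP$. Hence, up to the conjugation that accounts for a change of base point, the composite of $\pi_1(Z)\to P(\Gamma,n)$ with $\psi$ is
$$\pi_1(Z)\to A(\Lambda)\to A(\Gamma).$$
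The first arrow is injective by Theorem~\ref{CW}. The second has a left inverse, which kills the edges outside $\Lambda$. This proves~(i), and shows that $H\cap\ker\psi=1$. Under the hypothesis of~(ii), all edges of $Z'$ are sent to $1$, so the normal subgroup $\ker\psi$ contains every conjugate of $K$.
\end{proof}

\begin{lemma}\label{shift}
For every balanced distribution $\cP$ there is a distribution $\cQ$ such that $D(\cQ)\cong D(\cP)$, and such that $\cP$ and $\cQ$ have no label in common.
\end{lemma}
\begin{proof}
Identify the set of particles with $\Z/n$ so that each $B_j$ is an interval. Since $|B_j|\leq\lfloor n/2\rfloor$, the translate $B_j+\lfloor n/2\rfloor$ is disjoint from $B_j$. Let $\cQ$ have pieces $(\Gamma_j,B_j+\lfloor n/2\rfloor)$.
\end{proof}

\subsection{Splitting along a tree decomposition}
A \emph{tree decomposition} of a simple graph consists of a finite tree $T$ and, for each node $t$, a set $S_t$ of vertices of the graph. It is required that the two ends of any edge lie together in some $S_t$ and that, for each vertex $v$, the nodes $t$ with $v\in S_t$ form a nonempty subtree $T_v$. The \emph{treewidth} is the least possible value of $\max_t|S_t|-1$. It is unchanged by subdivision, so $\tw(\Gamma)$ can be defined using any simple subdivision of $\Gamma$. See~\cite[Chapter~12]{Diestel}.

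It is well known that, for any one configuration of particles, some $S_t$ leaves at most half of them in each complementary component. The next proof carries out this argument over the whole configuration space, and shows that its cost in cohomological dimension is paid only once.

\begin{theorem}\label{splitting}
For every $n\geq2$ and every field $\F$, there is a balanced distribution $\cP$ with
$$\dim_\F\cP\geq\cd_\F P(\Gamma,n)-\tw(\Gamma)-1.$$
\end{theorem}
\begin{proof}
Fix the subdivision of $\Gamma$, and a tree decomposition of it with $|S_t|\leq w+1$ for all $t$, where $w=\tw(\Gamma)$. Balanced distributions exist, as all particles can be parked. Let $b$ be the largest of their dimensions. Since $X$ is aspherical, it suffices to show that $H^q(X;L)=0$ for all $q>b+w+1$ and all local systems $L$ of $\F$-vector spaces. Fix such $q$ and $L$.

Choose a root of $T$. For a node $t$, let $V_t$ be the set of vertices $v$ such that every node of $T_v$ is $t$ or a descendant of $t$. If $t_1,\ldots,t_r$ are the children of $t$, connectedness of the trees $T_v$ gives
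\begin{equation}\label{partition}
V_t=(V_t\cap S_t)\sqcup V_{t_1}\sqcup\cdots\sqcup V_{t_r},\qquad V_{t_k}\cap S_t=\varnothing.
\end{equation}
Furthermore,
\begin{equation}\label{components}
\text{each $V_{t_k}$ is the vertex set of a union of components of $\Gamma-S_t$.}
\end{equation}
Indeed, let $u\in V_{t_k}$ be adjacent to $v\notin S_t$. Then $T_v$ meets $T_u$ and avoids $t$, so $v\in V_{t_k}$.

Let $X_t$ consist of the cubes $\prod_ic_i$ of $X$ for which more than $n/2$ of the cells $c_i$ have all their vertices in $V_t$. This is a subcomplex, and it equals $X$ when $t$ is the root. By~(\ref{partition}), the subcomplexes $X_{t_1},\ldots,X_{t_r}$ lie in $X_t$ and are pairwise disjoint. Let $X'_t$ be their union, which is empty if $t$ has no children. We claim that
\begin{equation}\label{claim}
H^q(X_t,X'_t;L)=0\quad\text{for every node $t$.}
\end{equation}
As $H^q(X'_t;L)=\bigoplus_kH^q(X_{t_k};L)$, the claim and induction from the leaves give $H^q(X_t;L)=0$ for all $t$, which completes the proof.

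To prove~(\ref{claim}), fix $t$. In a cube $\prod_ic_i$, call particle $i$ \emph{pinned} if $c_i$ meets $S_t$. At most $w+1$ particles are pinned, because the $c_i$ are disjoint. The cell of each other particle lies in a component $C$ of $\Gamma-S_t$. Let $B_C$ be the set of unpinned particles in $C$. The \emph{type} of the cube records the pinned particles, their cells, and the sets $B_C$.

By~(\ref{partition}) and~(\ref{components}), the type of a cube determines whether it lies in $X_t$, and whether it lies in $X'_t$. Consider a type whose cubes lie in $X_t$ but not in $X'_t$. Then
\begin{equation}\label{half}
|B_C|\leq n/2\quad\text{for every component $C$ of $\Gamma-S_t$.}
\end{equation}
If the vertices of $C$ lie in some $V_{t_k}$, this holds because the cubes are not in $X_{t_k}$. Otherwise $C$ is disjoint from $V_t$, and it holds because the cubes are in $X_t$.

Let $c$ be the product of the cells of the pinned particles, and let $C^-$ be obtained from $C$ by deleting the vertices of those cells. The cubes of the given type are exactly the products of $c$ with the cubes of
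$$Y=\prod_CD(C^-,B_C).$$
Take the pieces $(C^-,B_C)$ with $B_C\neq\varnothing$, and park each pinned particle $i$ at a vertex in $c_i\cap S_t$. By~(\ref{half}), and since $n\geq2$, this is a balanced distribution whose complex is a copy of $Y$. The components of $Y$ are aspherical, so the cohomology of $Y$, with coefficients in any local system of $\F$-vector spaces, vanishes above degree $b$.

Now let $F_p$ be the union of $X'_t$ and the cubes of $X_t$ in which at most $p$ of the pinned particles occupy edges. This is a filtration by subcomplexes
$$X'_t=F_{-1}\subseteq F_0\subseteq\cdots\subseteq F_{w+1}=X_t.$$
The complex $F_p$ is obtained from $F_{p-1}$ by attaching $c\times Y$ along $\partial c\times Y$, once for each type as above with $\dim c=p$. Therefore
$$H^q(F_p,F_{p-1};L)\cong\bigoplus H^{q-p}(Y;L),$$
where the sum runs over those types. Each summand vanishes, as $q-p>b$. This proves~(\ref{claim}).
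\end{proof}

\subsection{Splitting dense graphs}
Theorem~\ref{splitting} says nothing about a complete graph. Here we use a superadditivity argument, in the manner of Fekete's lemma.

Let $\Gamma_m$ be a sequence of connected simple graphs such that $\Gamma_m$ has $m$ vertices and independence number $m^{o(1)}$. By the Erd\H{o}s--Szekeres bound for Ramsey numbers, a graph with independence number at most $a$ and no copy of $K_t$ has fewer than $\binom{a+t-1}{t-1}$ vertices. Removing copies of $K_t$ greedily, we see that for each fixed $t$,
\begin{equation}\label{cliques}
\text{all but $o(m)$ vertices of $\Gamma_m$ can be covered by disjoint copies of $K_t$.}
\end{equation}

\begin{proposition}\label{densesplitting}
Let $\eta>0$. If $m$ is sufficiently large then, for every $n$ with $m/4<n<2m$, there are a field $\F$ and a balanced distribution $\cP$ of $n$ particles on $\Gamma_m$ with
$$\dim_\F\cP\geq(1-\eta)\cd P(\Gamma_m,n).$$
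\end{proposition}
\begin{proof}
For $\alpha>0$ put
$$\varphi(\alpha)=\sup\left\{\frac{\cd P(K_t,k)}{t}\;\colon\;t\geq4,\ 1\leq k\leq\alpha t\right\}.$$
By~(\ref{estimates}), $\varphi(\alpha)\leq1$. Fix an integer $N\geq\max\{7,35/\eta\}$ and set $\varepsilon=1/N$. For each of the finitely many numbers $\alpha\in\{\varepsilon,2\varepsilon,\ldots,2\}$, use Lemma~\ref{fields} to choose $t$, $k$ and $\F$, depending only on $\alpha$ and $\varepsilon$, with
$$k\leq\alpha t\qquad\text{and}\qquad\cd_\F P(K_t,k)\geq(\varphi(\alpha)-\varepsilon)t.$$
We take $m$ large in comparison with all these choices.

Given $n$, write $d=\cd P(\Gamma_m,n)$ and pick $\alpha$ in the list with $n/m\leq\alpha\leq n/m+\varepsilon$. Applying Proposition~\ref{disjoint}(i) to the single piece $\Gamma_m\subseteq K_m$, we get $d\leq\cd P(K_m,n)\leq\varphi(\alpha)m$. On the other hand, by~(\ref{cliques}), we can put one particle on each of $\lfloor m/4\rfloor$ disjoint triangles and park the rest. So $d\geq m/5$, and in particular $\varphi(\alpha)>\varepsilon$.

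Again by~(\ref{cliques}), $\Gamma_m$ contains $r=\lfloor(1-5\varepsilon)m/t\rfloor\geq2$ disjoint copies of $K_t$. Put $k$ particles on each. There are enough particles, since $m<4n$ gives
$$rk\leq(1-5\varepsilon)(n+\varepsilon m)\leq(1-5\varepsilon)(1+4\varepsilon)n\leq n.$$
Park the remaining ones inside an edge belonging to none of the copies; such an edge exists by connectedness. The resulting distribution $\cP$ is balanced, because $k\leq m/8<n/2$. Since $t\leq\varepsilon m$, Lemma~\ref{fields} yields
$$\dim_\F\cP\geq rt(\varphi(\alpha)-\varepsilon)\geq(1-6\varepsilon)(\varphi(\alpha)-\varepsilon)m\geq d-7\varepsilon m\geq(1-35\varepsilon)d,$$
and $35\varepsilon\leq\eta$.
\end{proof}

\section{A gradient field and the homotopy dimension}\label{secgradient}
In this section $\Gamma$ has no loops, and all of its $m$ vertices are essential. Its \emph{matching number} $\nu$ is the largest number of pairwise disjoint edges.

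\subsection{Gradient field on \'Swi\k{a}tkowski's model}

\begin{theorem}\label{matching}
The model of Section~\ref{swiat} has a gradient field all of whose critical cubes have dimension at most $(n+\nu)/2$. Consequently $\hdim(\Conf(\Gamma,n))\leq\lfloor(n+\nu)/2\rfloor$.
\end{theorem}

This should be compared with the bound of Farley and Sabalka~\cite{FS}, which has the first Betti number $b_1(\Gamma)$ in place of $\nu$. Under our hypotheses $\nu\leq m/2<b_1(\Gamma)$.

We first treat the cubes belonging to a single state. Suppose that each particle $i$ is given a set $N(i)$ of at most two vertices. For a finite set $I$ of particles and a finite set $U$ of vertices, let $M(I,U)$ be the family of sets of pairs $(i,u)$, with $i\in I$ and $u\in N(i)\cap U$, in which no two pairs share a particle or a vertex. This family includes the empty set, and is ordered by inclusion. Call $(I,U)$ \emph{deficient} if $|N(i)\cap U|\leq1$ for some $i\in I$, and put $\omega(I,U)=2|I|+|U|$.

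The individual steps in the next proof are familiar from the study of independence complexes (see~\cite{Engstrom}). The point is to keep track of deficiency.

\begin{lemma}\label{local}
The poset $M(I,U)$ has an acyclic matching whose critical elements $\sigma$ satisfy $4|\sigma|\leq\omega(I,U)$, with strict inequality if $(I,U)$ is deficient.
\end{lemma}
\begin{proof}
We use induction on $\omega=\omega(I,U)$. If $I$ is empty, then $(I,U)$ is not deficient and the only element is $\sigma=\varnothing$. Assume $I\neq\varnothing$. In Cases II--IV below, we partition $M(I,U)$ into a part closed under subsets and several pairwise disjoint parts closed under supersets. By (M1), it is enough to match each part separately. Cases I and II cover the deficient pairs.

\smallskip{\bf Case I: $N(i)\cap U=\varnothing$ for some $i\in I$.} Then $M(I,U)=M(I\setminus\{i\},U)$, and induction gives $4|\sigma|\leq\omega-2$.

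\smallskip{\bf Case II: $N(i)\cap U=\{u\}$ for some $i\in I$.} The sets containing no pair $(j,u)$ with $j\neq i$ are matched by toggling $(i,u)$. The sets containing a given such pair form a copy of $M(I\setminus\{i,j\},U\setminus\{u\})$. Induction gives $4|\sigma|\leq4+(\omega-5)<\omega$.

\smallskip In the remaining cases $(I,U)$ is not deficient. Choose $i\in I$ and write $N(i)\cap U=\{u,v\}$.

\smallskip{\bf Case III: $u\notin N(j)$ for all other $j\in I$.} The sets not containing $(i,v)$ are matched by toggling $(i,u)$. The sets containing $(i,v)$ cannot involve $u$, so they form a copy of $M(I\setminus\{i\},U\setminus\{u,v\})$. Induction gives $4|\sigma|\leq4+(\omega-4)=\omega$.

\smallskip{\bf Case IV: $u\in N(j)$ for at least two particles $j\in I$.} The sets not involving $u$ form $M(I,U\setminus\{u\})$, where induction gives $4|\sigma|\leq\omega-1$. The sets containing a given pair $(j,u)$ form a copy of $M(I\setminus\{j\},U\setminus\{u\})$. The pair $(I\setminus\{j\},U\setminus\{u\})$ is deficient, because some particle other than $j$ has lost the vertex $u$. So induction gives $4|\sigma|<4+(\omega-3)$, that is, $4|\sigma|\leq\omega$.
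\end{proof}

\begin{proof}[Proof of Theorem~\ref{matching}]
Order the states by declaring $x'<x$ when $x'$ has more particles at vertices than $x$. By~(\ref{facets}), the map $(x,\sigma)\mapsto x$ preserves order. The fiber over $x$ is $M(I,U)$, where $I$ is the set of particles in edges, $U$ is the set of vacant vertices, and $N(i)$ consists of the vertices $u$ such that $(i,u)$ is a move at $x$. By (M1), it suffices to construct a suitable matching on this fiber.

The Tutte--Berge formula (see~\cite[Section~2.2]{Diestel}) provides a set $S$ of vertices with
$$\nu=|S|+\sum_C\lfloor|C|/2\rfloor,$$
where $C$ runs over the vertex sets of the components of $\Gamma-S$. Send $\sigma\in M(I,U)$ to the subset $\tau$ of its pairs whose vertex lies in $S$. This map preserves order too, so we may fix $\tau$.

The set $N(i)$ consists of ends of a single edge, so $N(i)\setminus S$ meets at most one $C$. Let $I_C$ be the set of particles $i\in I$ that do not occur in $\tau$ and for which $N(i)$ meets $C$. The fiber over $\tau$ is then $\prod_CM(I_C,U\cap C)$. By Lemma~\ref{local} and (M3), it has an acyclic matching whose critical elements $\sigma=\tau\sqcup\bigsqcup_C\sigma_C$ satisfy $4|\sigma_C|\leq2|I_C|+|C|$, and hence $2|\sigma_C|\leq|I_C|+\lfloor|C|/2\rfloor$. As $\sum_C|I_C|\leq n-|\tau|$ and $|\tau|\leq|S|$, we conclude that
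$$2|\sigma|\leq2|\tau|+(n-|\tau|)+\sum_C\lfloor|C|/2\rfloor\leq n+\nu,$$
as required.
\end{proof}

\subsection{Graphs with four lanes}
A \emph{four-lane graph} is a connected graph without loops, with $m\geq3$ vertices, in which any two adjacent vertices are joined by at least four edges. We call these edges \emph{lanes}. There is no restriction on which vertices are adjacent.

\begin{proposition}\label{lanes}
Let $\Gamma$ be a four-lane graph, let $n\geq1$, and put $d=\min\{n,\lfloor(n+\nu)/2\rfloor,m\}$. There are two distributions of $n$ particles on $\Gamma$, each of dimension $d$ over $\Z/2$, that have no label in common. Furthermore, $\hdim(\Conf(\Gamma,n))=d$.
\end{proposition}
\begin{proof}
Fix $\nu$ disjoint pairs of adjacent vertices. Besides parked particles, we use three kinds of pieces.
\begin{itemize}
\item A \emph{circle} is one particle on two lanes joining one of the pairs. It has dimension $1$.
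\item A \emph{theta} is three particles on four lanes joining one of the pairs. It has dimension $2$, by Example~\ref{theta}.
\item A \emph{tripod} is two particles on three short arcs issuing from an unpaired vertex. It has dimension $1$, by~(\ref{estimates}).
\end{itemize}
Take $a$ circles, $b$ thetas and $c$ tripods, on different pairs and vertices, where
$$
(a,b,c)=\begin{cases}
(d,\,0,\,0),&\text{if } d\leq\nu;\\
(\nu,\,0,\,d-\nu),&\text{if } \nu<d\leq m-\nu;\\
(m-d,\;d-m+\nu,\;m-2\nu),&\text{if } m-\nu<d.
\end{cases}
$$
This is possible because $a+b\leq\nu$ and $c\leq m-2\nu$. The number $a+3b+2c$ of particles used is $d$ in the first case and $2d-\nu$ in the others, so it is at most $n$. Since $\Gamma$ is connected and $m\geq3$, some edge joins none of the pairs. Park the remaining particles in the middle of that edge. By Lemma~\ref{fields}, the resulting distribution has dimension $a+2b+c=d$. Proposition~\ref{disjoint}(i), Theorem~\ref{matching} and~(\ref{estimates}) now give $\hdim(\Conf(\Gamma,n))=d$.

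If the distribution is balanced, which is always the case for $n\geq6$, Lemma~\ref{shift} provides the second one. Otherwise some piece holds more than half of the particles. If it is a circle, then $n=1$. If it is a tripod, then $n=3$, $\nu=1$ and the other piece is a circle. If it is a theta, then $n\leq5$ and the pieces cover all $m\geq3$ vertices. The other pieces of positive dimension are then either a single tripod, in which case $\nu=1$, or else one or two circles. So three situations remain.
\begin{enumerate}[(a)]
\item If $n=1$, use two circles with no lane in common.
\item Suppose that $\nu=1$, and that there is one tripod together with one circle or theta. Choose a path $u,v,w$. For the first distribution, put the circle or theta on lanes joining $u$ and $v$, and put the tripod at $w$, inside lanes joining $v$ and $w$. For the second, keep the same particles in each piece and exchange the roles of $u$ and $w$.
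\item Suppose that there is one theta together with one or two circles. For the second distribution, exchange the locations of the theta and one circle, each keeping its particles. Move the other circle, if present, to two different lanes joining the same pair.
\end{enumerate}
In each situation the two distributions have dimension $d$ and no label in common.
\end{proof}

\section{Topological complexity}\label{secTC}
For $s\geq2$ and a path-connected space $Y$, the number $\TC_s(Y)$ is the least $k$ with the following property: $Y^s$ is covered by $k+1$ open sets, on each of which one can continuously assign to $(y_1,\ldots,y_s)$ a path passing through $y_1,\ldots,y_s$ at prescribed times. This is a homotopy invariant, and $\TC_s(Y)\leq s\cdot\cat(Y)$ for cell complexes~\cite{BGRT}. We study the difference
$$g_s(\Gamma,n)=s\cdot\cat(\Conf(\Gamma,n))-\TC_s(\Conf(\Gamma,n))\geq0.$$
By~(\ref{cathdim}), for $n\geq6$ this is the difference between the two sides of~(\ref{upper}).

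Knudsen~\cite{KnStable} proved that $\TC_s(\Conf(\Gamma,n))\geq s\cdot\min\{m(\Gamma),\lfloor n/2\rfloor\}$ for $n\geq4$. With~(\ref{estimates}), this gives
\begin{equation}\label{stable}
g_s(\Gamma,n)=0\quad\text{if $n\geq2m(\Gamma)\geq4$.}
\end{equation}
Outside this range the category can be as large as $n$, so the error allowed by that bound grows linearly with $n$. The question in~\cite[Section~5]{GG} concerns this unstable range. Our main result is the following.

\begin{theorem}\label{main}
For all $n\geq2$ and $s\geq2$ we have $g_s(\Gamma,n)\leq2\tw(\Gamma)+2$. In particular, for $n\geq6$,
$$s\cdot\hdim(\Conf(\Gamma,n))-2\tw(\Gamma)-2\;\leq\;\TC_s(\Conf(\Gamma,n))\;\leq\; s\cdot\hdim(\Conf(\Gamma,n)).$$
\end{theorem}

\begin{corollary}\label{sparse}
Let $\Gamma$ be simple, let $n\geq2$ and $s\geq2$, and put $d=\cat(\Conf(\Gamma,n))$.
\begin{enumerate}[(i)]
\item If $\Gamma$ is planar, then $g_s(\Gamma,n)\leq24\sqrt d+16$.
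\item For every graph $H$ there is a constant $C_H$ such that $g_s(\Gamma,n)\leq C_H\sqrt d$ whenever $H$ is not a minor of $\Gamma$.
\item There is an absolute constant $C$ such that $g_s(\Gamma,n)=0$ whenever $\tw(\Gamma)\geq Cn\log n$.
\item If $m(\Gamma)\geq2$, $\varepsilon>0$ and $n\geq1+(2\tw(\Gamma)+2)/\varepsilon$, then $g_s(\Gamma,n)\leq\varepsilon sd$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{dense}
Let $\Gamma_m$ be connected simple graphs with $m$ vertices and independence number $m^{o(1)}$. Then
$$\lim_{m\to\infty}\;\inf_{n\geq2,\;s\geq2}\;\frac{\TC_s(\Conf(\Gamma_m,n))}{s\cdot\hdim(\Conf(\Gamma_m,n))}=1.$$
\end{theorem}

Theorem~\ref{dense} applies to the complete graphs. It also applies to almost all graphs since, with probability tending to $1$, a uniformly random graph on $m$ vertices is connected and has independence number $O(\log m)$.

\begin{theorem}\label{exact}
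Let $\Gamma$ be a four-lane graph with $m$ vertices and matching number $\nu$. For all $n\geq1$ and $s\geq2$,
$$\TC_s(\Conf(\Gamma,n))=s\cdot\hdim(\Conf(\Gamma,n))=s\cdot\min\left\{n,\left\lfloor\frac{n+\nu}{2}\right\rfloor,m\right\}.$$
\end{theorem}

The link with the previous sections is the following theorem of Farber and Oprea, whose case $s=2$ is due to Grant, Lupton and Oprea~\cite{GLO}.

\begin{theorem}[{\cite[Theorem~2.1]{FO}}]\label{FO}
Let $H$ and $K$ be subgroups of a group $G$ with $H\cap gKg^{-1}=1$ for all $g\in G$. Then $\TC_s(BG)\geq\cd(H\times K\times G^{s-2})$ for all $s\geq2$.
\end{theorem}

\begin{lemma}\label{lower}
Suppose that there are two distributions of dimension $b$ over $\F$ with no label in common, or one balanced distribution of dimension $b$ over $\F$. Then
$$\TC_s(\Conf(\Gamma,n))\geq2b+(s-2)\cd_\F P(\Gamma,n)\geq sb.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{shift}, the second hypothesis implies the first. Proposition~\ref{disjoint} then gives subgroups $H$ and $K$ of $P(\Gamma,n)$ as in Theorem~\ref{FO}. They have finite classifying spaces, and $\cd_\F H=\cd_\F K=b\leq\cd_\F P(\Gamma,n)$. Apply Theorem~\ref{FO} and Lemma~\ref{fields}.
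\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d=\cat(\Conf(\Gamma,n))$. By~(\ref{estimates}) and Lemma~\ref{fields}, there is a field $\F$ with $\cd_\F P(\Gamma,n)=d$. Theorem~\ref{splitting} and Lemma~\ref{lower} give
$$\TC_s(\Conf(\Gamma,n))\geq2(d-\tw(\Gamma)-1)+(s-2)d.$$
The second assertion follows from~(\ref{cathdim}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sparse}]
Let $c$ be the largest number of disjoint cycles in $\Gamma$. If $c\geq n$, put one particle on each of $n$ disjoint cycles. This is a balanced distribution of dimension $n$, so Lemma~\ref{lower} and~(\ref{estimates}) give
\begin{equation}\label{manycycles}
\TC_s(\Conf(\Gamma,n))=sn=s\cdot\hdim(\Conf(\Gamma,n))\quad\text{and}\quad g_s(\Gamma,n)=0.
\end{equation}
For (i)--(iii) we may therefore assume $c<n$. Put one particle on each of $c$ disjoint cycles. Park the others in an edge outside the cycles, which exists because $\Gamma$ has an essential vertex. Proposition~\ref{disjoint}(i) shows that $c\leq d$.

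A graph having the $2k\times2k$ grid as a minor contains $k^2$ disjoint cycles. So $\Gamma$ has no $\ell\times\ell$ grid minor for $\ell=2\lfloor\sqrt d\rfloor+2$. A planar graph with no $\ell\times\ell$ grid minor has treewidth at most $6\ell-5$~\cite{RST}, which here is at most $12\sqrt d+7$. Thus~(i) follows from Theorem~\ref{main}. Likewise, a graph with no $H$ minor and no $\ell\times\ell$ grid minor has treewidth at most $C'_H\ell$, for a constant $C'_H$ depending only on $H$~\cite{DH}. As $d\geq1$, this gives~(ii).

By the Erd\H{o}s--P\'osa theorem~\cite{EP}, a graph without $n$ disjoint cycles can be turned into a forest by deleting $O(n\log n)$ vertices. Its treewidth is then $O(n\log n)$, which proves~(iii).

In~(iv) we may assume $n<2m(\Gamma)$, by~(\ref{stable}). Then $d\geq\lfloor n/2\rfloor$ by~(\ref{estimates}), and Theorem~\ref{main} gives $g_s(\Gamma,n)\leq\varepsilon(n-1)\leq2\varepsilon d\leq\varepsilon sd$.
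\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Fix $\eta>0$ and let $m$ be large. By~(\ref{cliques}), $\Gamma_m$ has at least $m/4$ disjoint triangles and at least two essential vertices. So the ratio equals $1$ for $n\leq m/4$, by~(\ref{manycycles}), and for $n\geq2m$, by~(\ref{stable}) and~(\ref{cathdim}). For the remaining values of $n$ it is at least $1-\eta$, by Proposition~\ref{densesplitting}, Lemma~\ref{lower} and~(\ref{cathdim}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Combine Proposition~\ref{lanes}, Lemma~\ref{lower} and~(\ref{upper}).
\end{proof}

\begin{remark}\label{open}{\em
The only case known to us in which $g_s(\Gamma,n)>0$ with $n\geq2$ is that of two particles on a tripod, where the configuration space is a circle up to homotopy. We do not know whether there are others. Balanced distributions cannot decide this. For instance, $\Conf(K_5,2)$ is homotopy equivalent to a closed surface of genus six~\cite{Abrams}, but every balanced distribution of two particles on $K_5$ has dimension at most $1$, since $K_5$ has no two disjoint cycles. As for asymptotic equality, parts (iii) and (iv) of Corollary~\ref{sparse} leave open only the values of $n$ that lie, up to constant factors, between $\tw(\Gamma)/\log\tw(\Gamma)$ and $\tw(\Gamma)$. Theorems~\ref{dense} and~\ref{exact} cover this range for the graphs to which they apply. Our arguments do not cover it for cubic expanders.
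}\end{remark}

\begin{thebibliography}{99}

\bibitem{Abrams} A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D.~thesis, University of California, Berkeley, 2000.

\bibitem{AGH} J.~Aguilar-Guzm\'an, J.~Gonz\'alez and T.~Hoekstra-Mendoza, Farley--Sabalka's Morse-theory model and the higher topological complexity of ordered configuration spaces on trees, \emph{Discrete Comput. Geom.} 67 (2022).

\bibitem{BGRT} I.~Basabe, J.~Gonz\'alez, Y.~Rudyak and D.~Tamaki, Higher topological complexity and its symmetrization, \emph{Algebr. Geom. Topol.} 14 (2014).

\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{CL} S.~Chettih and D.~L\"utgehetmann, The homology of configuration spaces of trees with loops, \emph{Algebr. Geom. Topol.} 18 (2018); arXiv:1612.08290.

\bibitem{CW} J.~Crisp and B.~Wiest, Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups, \emph{Algebr. Geom. Topol.} 4 (2004), 439--472.

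\bibitem{DH} E.~Demaine and M.~Hajiaghayi, Linearity of grid minors in treewidth with applications through bidimensionality, \emph{Combinatorica} 28 (2008).

\bibitem{Diestel} R.~Diestel, \emph{Graph theory}, fifth edition, Springer, 2017.

\bibitem{Dran} A.~Dranishnikov, On dimension of product of groups, \emph{Algebra Discrete Math.} 28 (2019).

\bibitem{EG} S.~Eilenberg and T.~Ganea, On the Lusternik--Schnirelmann category of abstract groups, \emph{Ann. of Math.} 65 (1957).

\bibitem{Engstrom} A.~Engstr\"om, Complexes of directed trees and independence complexes, \emph{Discrete Math.} 309 (2009).

\bibitem{EP} P.~Erd\H{o}s and L.~P\'osa, On independent circuits contained in a graph, \emph{Canad. J. Math.} 17 (1965).

\bibitem{Farber} M.~Farber, Collision free motion planning on graphs, in \emph{Algorithmic Foundations of Robotics VI}, Springer, 2005; arXiv:math/0406361.

\bibitem{FO} M.~Farber and J.~Oprea, Higher topological complexity of aspherical spaces, \emph{Topology Appl.} 258 (2019); arXiv:1902.10696.

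\bibitem{FS} D.~Farley and L.~Sabalka, Discrete Morse theory and graph braid groups, \emph{Algebr. Geom. Topol.} 5 (2005), 1075--1109.

\bibitem{Forman} R.~Forman, Morse theory for cell complexes, \emph{Adv. Math.} 134 (1998).

\bibitem{GG} E.~J.~Gonz\'alez and J.~Gonz\'alez, An algorithmic discrete gradient field and the cohomology algebra of configuration spaces of two points on complete graphs, \emph{Algebr. Geom. Topol.} 24 (2024).

\bibitem{GLO} M.~Grant, G.~Lupton and J.~Oprea, New lower bounds for the topological complexity of aspherical spaces, \emph{Topology Appl.} 189 (2015); arXiv:1309.4192.

\bibitem{JS} K.~Jankiewicz and K.~Schreve, Products of free groups inside graph braid groups, arXiv:2404.08863.

\bibitem{KnStable} B.~Knudsen, The topological complexity of pure graph braid groups is stably maximal, \emph{Forum Math. Sigma} 10 (2022); arXiv:2206.06268.

\bibitem{KnSurvey} B.~Knudsen, Farber's conjecture and beyond, arXiv:2402.03022.

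\bibitem{KnUnordered} B.~Knudsen, On the stabilization of the topological complexity of graph braid groups, arXiv:2302.04346.

\bibitem{Kozlov} D.~Kozlov, \emph{Combinatorial algebraic topology}, Springer, 2008.

\bibitem{LRM} D.~L\"utgehetmann and D.~Recio-Mitter, Topological complexity of configuration spaces of fully articulated graphs and banana graphs, \emph{Discrete Comput. Geom.} 65 (2021); arXiv:1806.00659.

\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas, Quickly excluding a planar graph, \emph{J. Combin. Theory Ser.~B} 62 (1994).

\bibitem{Sw} J.~\'Swi\k{a}tkowski, Estimates for homological dimension of configuration spaces of graphs, \emph{Colloq. Math.} 89 (2001), 69--79.

\end{thebibliography}

\end{document}
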